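\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,bm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\setlist[enumerate]{leftmargin=*,label=\textnormal{(\arabic*)}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\e}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title{Modularity of the counting function of all convex lattice polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count convex lattice polygons by area, without fixing their angles or their number of sides. If each side is weighted by a mass of semistable bundles on an elliptic curve, then the counting function has a closed form in terms of theta functions. For polygons with rotational symmetry of order $3$, $4$, or $6$ it is a Jacobi form. For every $N$, we deduce an explicit quasimodular completion of the unweighted counting function of lattice $N$-gons. We also determine the asymptotic number of inequivalent lattice $N$-gons of given area.
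\end{abstract}

\maketitle

\section{Introduction and statement of results}

Homological mirror symmetry for elliptic curves suggests that series which count convex planar polygons by area are governed by modular forms. For polygons with few sides and prescribed angles this was confirmed in \cite{BKZ1,LZ,Po}. Bringmann, Kaszian, and Zhou \cite{BKZ2} then treated convex $N$-gons with arbitrary prescribed angles, subject to a rationality condition. In their setting the area is a quadratic form of signature $(1,N-3)$, and they express a regularized counting function through mock modular forms of depth at most $N-3$. These functions depend on the angles and become more complicated as $N$ grows.

For definite quadratic forms, Siegel showed that a suitably weighted sum of theta functions is much simpler than its terms. In this paper, we show that the same happens for lattice polygons. We sum over all $N$ and over all rational directions of the sides, and we evaluate the result.

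By a \emph{polygon} we mean a convex polygon of positive area with vertices in $\Z^2$. We write $a(P)$ for twice the area of $P$, and $\ell(e)$ for the lattice length of a side or vector $e$, that is, the greatest common divisor of its coordinates. Polygons are \emph{equivalent} if they differ by an element of $\Z^2\rtimes\SL_2(\Z)$, and $\Aut(P)$ is the stabilizer of $P$ in this group. The counting function of $N$-gons is
\[
F_N(q):=\sum_{[P]\text{ with $N$ sides}}\frac{q^{a(P)}}{|\Aut(P)|},\qquad q:=e^{2\pi i\tau}.
\]
Sorting the polygons by the directions of their sides writes $F_N$ as an infinite sum of theta series over cones of the kind studied in \cite{BKZ2}.

To introduce the weights, let $y:=e^{2\pi iz}$ and $x:=q/y$. Write $(\alpha)_n=(\alpha;q)_n:=\prod_{j=0}^{n-1}(1-\alpha q^j)$ and $(\alpha,\beta;q)_n:=(\alpha;q)_n(\beta;q)_n$. Define $w_\ell\in\Z[y^{\pm1}][[q]]$ by
\begin{equation}\label{eq:f}
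f(T)=\sum_{\ell\ge0}w_\ell T^\ell:=\frac{(xT)_\infty(yT)_\infty}{(T)_\infty(qT)_\infty}
=\exp\Bigg(\sum_{r\ge1}\frac{(1-x^r)(1-y^r)}{1-q^r}\frac{T^r}{r}\Bigg).
\end{equation}
These weights come from the mirror side. If $x^{-1},y^{-1}$ are the Frobenius eigenvalues of an elliptic curve over a finite field, then $w_\ell$ is the mass of its semistable bundles of any given degree and rank with greatest common divisor $\ell$. Remark \ref{rem:unique} gives an elementary characterization.

We also allow rotational symmetry of order $k\in\{1,2,3,4,6\}$, corresponding to the torus and its four orbifold quotients. Let $\rho_1:=\mathrm{Id}$, $\rho_2:=-\mathrm{Id}$, and
\[
\rho_k:=\begin{pmatrix}0&-1\\1&2-\kappa\end{pmatrix},\qquad\text{where }\kappa:=3,2,1\text{ for }k=3,4,6.
\]
A polygon $P$ is \emph{$k$-symmetric} if $\rho_kP$ is a translate of $P$. In this case we set
\[
W_k(P):=q^{\frac{a(P)}k}\prod_e w_{\ell(e)},
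\]
where $e$ runs through the $\rho_k$-orbits of sides. Summing over $k$-symmetric polygons, we define
\[
\Theta_k(y):=\sum_{[P]}\frac{k\,W_k(P)}{|\Aut(P)|}\quad(k=1,2),\qquad
\Theta_k(y):=1+\sum_{P\text{ up to translation}}W_k(P)\quad(k=3,4,6).
\]
In particular, $\Theta_1$ is a sum over all equivalence classes of convex lattice polygons. We regard $\Theta_k$ as a power series in $q^{1/k}$ whose coefficients are Laurent polynomials in $y$. Our main result evaluates all five series.

\begin{theorem}\label{thm:main}
\ \begin{enumerate}
\item For $k\in\{1,2\}$, we have $\Theta_k(1)=0$ and, with $q$ held fixed,
\[
-y\frac{\partial\Theta_k}{\partial y}=\Phi^{\frac2k}L,\qquad\text{where}\quad
\Phi:=\frac{(x)_\infty(y)_\infty}{(q)_\infty^2},\quad L:=\sum_{r\ge1}\frac{q^r(y^r-x^r)}{(1-q^r)^3}.
\]
\item We have
\[
\Theta_6(y)=\frac{(qx,qy;q^3)_\infty}{(q,q^2;q^3)_\infty},\qquad
\Theta_4(y)=\frac{\big(q^{\frac12}x,q^{\frac12}y;q^2\big)_\infty}{\big(q^{\frac12};q\big)_\infty},
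\]
\[
\Theta_3(y)=\Theta_6(y)^2+2q^{\frac13}\,\Theta_6(qy)\,\Theta_6\big(q^{-1}y\big).
\]
For $k\in\{3,4,6\}$, the function $y^{-1/k}\Theta_k$ transforms as a Jacobi form of weight $0$ and index $\frac1k$, with a multiplier, on a congruence subgroup.
\end{enumerate}
\end{theorem}

Here $y^{-1}\Phi^2$ is the weak Jacobi form $\phi_{-2,1}$ of \cite{EZ}. To return to the unweighted count, put $\delta:=1-y$. We have $w_\ell=\delta+O(\delta^2)$ for all $\ell\ge1$ (see \eqref{eq:wexp}). Hence the coefficient $\widehat F_N$ of $\delta^N$ in $\Theta_1$ is the sum of $F_N$ and of correction terms, which count polygons with fewer than $N$ sides. We call $\widehat F_N$ the \emph{completion} of $F_N$. Unlike the completions in \cite{BKZ2}, it is holomorphic.

\begin{theorem}\label{thm:quasi}
For every $N\ge3$, the completion $\widehat F_N$ is a sum of quasimodular forms for $\SL_2(\Z)$ of weights at most $N$, with rational coefficients.
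\end{theorem}

This parallels the theorem of Eskin and Okounkov \cite{EO} on covers of the torus, which determines the volumes of strata of abelian differentials. The volumes of the moduli spaces of convex polygons also have a closed form. They give the following result, in which $\sigma_j(n):=\sum_{d\mid n}d^j$.

\begin{theorem}\label{thm:asymp}
Define $v_N$ by
\[
\sum_{N\ge3}v_NT^{N-1}:=\frac1{\pi^2}\cos^2\Big(\frac\pi2\sqrt{1-4T}\Big).
\]
\begin{enumerate}
\item Fix $N\ge5$ and let $g:=\lfloor\frac{N-1}2\rfloor$. As $n\to\infty$, the number $A_N(n)$ of equivalence classes of $N$-gons of area $\frac n2$ satisfies
\[
A_N(n)\sim\frac{\zeta(2)\,v_N}{N\,(N-2)!\,\zeta(2g)}\,n^{N-2}\sigma_{1-2g}(n).
\]
\item For $N\ge4$, the series $F_N$ is not a finite sum of quasimodular forms of integral weight on any $\Gamma_1(M)$.
\end{enumerate}
\end{theorem}

Part (2) shows that the correction terms in Theorem \ref{thm:quasi} cannot be omitted.

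\begin{example}\label{ex:intro}
The first completions are
\[
\widehat F_3=\frac13\sum_{n\ge1}\sigma_1(n)q^n,\quad
\widehat F_4=\frac14\sum_{n\ge1}(1-n)\sigma_1(n)q^n,\quad
\widehat F_5=\frac16\sum_{n\ge1}(\sigma_1(n)-\sigma_3(n))q^n.
\]
Since $v_5=5-\frac{\pi^2}3$ and $v_6=14-\frac{4\pi^2}3$, the numbers of pentagons and hexagons satisfy
\[
A_5(n)\sim\Big(\frac5{2\pi^2}-\frac16\Big)\sigma_3(n),\qquad
A_6(n)\sim\Big(\frac{35}{24\pi^2}-\frac5{36}\Big)n\sigma_3(n).
\]
\end{example}

The enumeration of lattice polygons up to equivalence goes back to Arnold \cite{Ar}; see also \cite{BP}. These works estimate the logarithm of the total number of classes. We are not aware of an earlier modularity result, or of an asymptotic formula for fixed $N\ge5$.

Our starting point is Siegel's mass formula for vector bundles, combined with Atiyah's classification. The description of sheaves on an elliptic curve by convex paths is central in \cite{BS}, and \eqref{eq:f} occurs as a generating function of masses in \cite{WZ}. We were led to these weights by the quantum dilogarithm products of \cite{CNV,CS}, whose traces are expected to be modular. The proof of Theorem \ref{thm:asymp} (1) uses a continuous version of our decomposition of polygons and does not depend on Theorem \ref{thm:main}.

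In Section \ref{sec:chains}, we evaluate counting functions of convex chains in a half-plane and in a quadrant. In Section \ref{sec:all}, we glue chains into polygons and prove Theorem \ref{thm:main} (1) and Theorem \ref{thm:quasi}. In Section \ref{sec:sym}, we prove Theorem \ref{thm:main} (2). Section \ref{sec:asymp} contains the proof of Theorem \ref{thm:asymp}.

\section{Counting functions of convex chains}\label{sec:chains}

\subsection{Convex chains and vector bundles}

\begin{definition}
A \emph{chain} is a possibly empty sequence $c=(\bm v_1,\dots,\bm v_r)$ of non-zero vectors in $\Z^2$ whose arguments lie in $(0,\pi)$ and are strictly increasing. We set
\[
\bm v(c):=\sum_i\bm v_i,\qquad a(c):=\sum_{i<j}\det(\bm v_i,\bm v_j),\qquad W(c):=q^{a(c)}\prod_iw_{\ell(\bm v_i)}.
\]
\end{definition}

The number $a(c)$ is twice the area between the convex path with steps $\bm v_i$ and its chord. If $\bm v(c)=(d,h)$ and $a(c)\le n$, then each vertex of the path is at horizontal distance at most $n/h$ from the chord. Hence there are at most $(n+2)^h$ such chains.

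We require three classical facts. Part (1) is due to Atiyah \cite{At}; see \cite[Theorem 1.1 and \S1.2]{BS} for finite fields. Part (2) is the Euler product of Hall's formula for finite modules over a discrete valuation ring \cite{CL}. Part (3) is Siegel's mass formula \cite{DR,HN} in genus one.

\begin{theorem}\label{thm:classical}
Let $E$ be an elliptic curve over $\mathbb F_p$ with zeta function $Z_E(T)=\frac{1-tT+pT^2}{(1-T)(1-pT)}$. Let $d\in\Z$ and $h\ge1$.
\begin{enumerate}
\item Every vector bundle on $E$ is a direct sum of semistable bundles of distinct slopes, which are unique up to isomorphism. The groupoid of semistable bundles of degree $d$ and rank $h$ is equivalent to the groupoid of torsion sheaves of degree $\gcd(d,h)$.
\item Summing over isomorphism classes of torsion sheaves, one has
\[
\sum_{\mathcal T}\frac{T^{\deg\mathcal T}}{|\Aut(\mathcal T)|}=\prod_{j\ge1}Z_E\big(p^{-j}T\big).
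\]
\item Summing over isomorphism classes of vector bundles of degree $d$ and rank $h$, one has
\[
\sum_{\mathcal E}\frac1{|\Aut(\mathcal E)|}=\frac{p+1-t}{p-1}\prod_{j=2}^hZ_E\big(p^{-j}\big).
\]
\end{enumerate}
\end{theorem}

In terms of chains, this takes the following form.

\begin{proposition}\label{prop:mass}
For all $d\in\Z$ and $h\ge1$, we have
\[
\sum_{\bm v(c)=(d,h)}W(c)=M_h:=\frac{(x)_h(y)_h}{(q)_{h-1}(q)_h}.
\]
\end{proposition}

\begin{proof}
With $s:=x+y$, we have
\[
f(T)=\prod_{j\ge0}\frac{1-sq^jT+q^{2j+1}T^2}{(1-q^jT)(1-q^{j+1}T)}.
\]
Thus $w_\ell$ is a polynomial in $s$ of degree at most $\ell$ whose coefficients are holomorphic for $|q|<1$. By the bound on the number of chains, both sides of the claim are polynomials of the same kind, of degree at most $h$.

Let $E$ be as in Theorem \ref{thm:classical}, and specialize to $q=\frac1p$ and $s=\frac tp$. The right-hand sides of parts (2) and (3) become $f(T)$ and $M_h$. By part (1), the semistable bundles with $(\deg,\operatorname{rank})=\bm v$ therefore have mass $w_{\ell(\bm v)}$.

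Write a bundle as $\mathcal E=\bigoplus_i\mathcal E_i$, with $\mathcal E_i$ semistable of strictly decreasing slopes. The vectors $\bm v_i:=(\deg\mathcal E_i,\operatorname{rank}\mathcal E_i)$ form a chain $c$. For $i<j$, semistability gives $\operatorname{Hom}(\mathcal E_i,\mathcal E_j)=0$. Serre duality and Riemann--Roch then give $\dim\operatorname{Hom}(\mathcal E_j,\mathcal E_i)=\det(\bm v_i,\bm v_j)$. Hence
\[
|\Aut(\mathcal E)|=p^{a(c)}\prod_i|\Aut(\mathcal E_i)|,
\]
and the bundles with chain $c$ have mass $W(c)$. By part (3), the claim holds at $(q,s)=(\frac1p,\frac tp)$.

By Deuring's theorem \cite{De}, every integer $t$ with $|t|<2\sqrt p$ occurs. For large primes $p$ this gives more than $h$ values of $s$, so the two polynomials agree at $q=\frac1p$. Since these points accumulate at $0$, the identity theorem finishes the proof.
\end{proof}

\begin{remark}\label{rem:unique}
The essential feature of Proposition \ref{prop:mass} is that the sum does not depend on $d$. This property determines all of the weights from $w_1=\frac{1+q-s}{1-q}$, which is a free parameter. Indeed, comparing $d=0$ with $d=1$ expresses $w_h$ through $w_1,\dots,w_{h-1}$ for $h\ge2$.
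\end{remark}

\subsection{Chains in a quadrant}

Let $\mathcal Q$ be the set of chains whose arguments lie in $(0,\frac\pi2]$, and define
\[
\psi(S,T)=\sum_{d\ge0}\psi_d(T)S^d:=\sum_{d,h\ge0}q^{-dh}S^dT^h\sum_{\substack{c\in\mathcal Q\\\bm v(c)=(d,h)}}W(c).
\]
We extract $\psi$ from Proposition \ref{prop:mass} by a Wiener--Hopf argument. As is usual for Harder--Narasimhan recursions \cite{Re}, we work in a quantum torus.

\begin{lemma}\label{lem:difference}
We have
\begin{equation}\label{eq:difference}
(1+S)\psi(S,T)-S\psi\big(S,q^{-1}T\big)-\frac{(1-xT)(1-yT)}{(1-T)(1-qT)}\psi(S,qT)=0.
\end{equation}
\end{lemma}

\begin{proof}
Consider symbols $X_{\bm v}$, for $\bm v=(d,h)\in\frac12\Z\times\Z_{\ge0}$, with $X_{\bm v}X_{\bm v'}=q^{\det(\bm v,\bm v')}X_{\bm v+\bm v'}$. We call $h$ the height. Let $\mathcal R_\pm$ be the ring of formal sums of these symbols, over $\Q[y^{\pm1}]((q^{1/2}))$, in which $\pm d$ is bounded below in each height. Set $C:=\sum_{c\in\mathcal Q}W(c)X_{\bm v(c)}\in\mathcal R_+$. Define $C'\in\mathcal R_-$ in the same way, using chains with arguments in $(\frac\pi2,\pi)$. Both equal $1$ in height zero and are thus invertible.

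For any finite sum $B$, the product $CBC'$ converges $q$-adically. Indeed, among the terms $X_{\bm v}X_{\bm u}X_{\bm v'}$ contributing to a given symbol, the exponent of $q$ tends to infinity with the first coordinate of $\bm v$. Cutting chains at the argument $\frac\pi2$ and using Proposition \ref{prop:mass}, we obtain
\[
CC'=H:=1+\sum_{h\ge1}M_h\sum_{d\in\Z}X_{(d,h)}.
\]
Let $\xi:=X_{(1/2,0)}$ and $\Lambda:=\xi+\xi^{-1}$. Then $\Lambda H=H\Lambda$, because in height $h\ge1$ both sides equal $(q^{h/2}+q^{-h/2})M_h\sum_{d\in\Z}X_{(d+1/2,h)}$. With $U:=C^{-1}\Lambda C\in\mathcal R_+$ and $U':=C'\Lambda C'^{-1}\in\mathcal R_-$, this reads
\[
(CU)C'=C(U'C').
\]

We claim that $U=U'$. Suppose that their parts of height less than $h$ agree. This common part $B$ lies in $\mathcal R_+\cap\mathcal R_-$, so it is a finite sum. In height $h$ the last identity becomes $U_h+(CBC')_h=U'_h+(CBC')_h$, and the claim follows by induction.

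Now $U$ is supported on $d\in\{-\frac12,\frac12,\frac32,\dots\}$ and $U'$ on $d\in\{\frac12,-\frac12,-\frac32,\dots\}$. Let $Y:=X_{(0,1)}$, so that $\xi Y=qY\xi$. The parts of $C$ and $C'$ with $d=0$ are $f(Y)$ and $1$. Reading off the terms with $d=\frac12$ from $U'$, and those with $d=-\frac12$ from $U$, gives
\[
U=\xi+f(Y)^{-1}\xi^{-1}f(Y)=\xi+\xi^{-1}\frac{f(Y)}{f(qY)}=\xi+\xi^{-1}\frac{(1-xY)(1-yY)}{(1-Y)(1-qY)}.
\]
Finally, $C=\sum_{d\ge0}\xi^{2d}\psi_d(Y)$ and $\psi_d(Y)\xi^{\pm1}=\xi^{\pm1}\psi_d(q^{\mp1}Y)$. Comparing powers of $\xi$ in $\Lambda C=CU$ yields \eqref{eq:difference}.
\end{proof}

Equation \eqref{eq:difference} is a form of the rank one Macdonald equation, and it has the following solution.

\begin{proposition}\label{prop:quadrant}
As power series in $S$ and $T$, we have
\[
\psi(S,T)=\sum_{n\ge0}\frac{(x)_n(y)_n}{(q)_n}\frac{T^n}{(q^{-n}S)_n(qT)_n}.
\]
\end{proposition}

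\begin{proof}
Denote the left-hand side of \eqref{eq:difference} by $\mathcal L\psi$. Since $\mathcal LT^h=(1-q^h)(1-q^{-h}S)T^h+O(T^{h+1})$, there is at most one solution with $\psi(S,0)=1$. For $u_n:=T^n/(qT)_n$, using $xy=q$, we compute
\begin{align*}
(1-T)\mathcal Lu_n&=\Big(S\big(1-q^{-n}\big)+1-T-q^n\frac{(1-xT)(1-yT)}{1-q^{n+1}T}\Big)u_n\\
&=(1-q^n)\big(1-q^{-n}S\big)u_n-(1-xq^n)(1-yq^n)u_{n+1}.
\end{align*}
Hence applying $(1-T)\mathcal L$ to the stated series gives a sum which telescopes to zero.
\end{proof}

\section{Quasimodularity of counting functions of lattice polygons}\label{sec:all}

\subsection{Polygons with a marked side}

Up to translation, a polygon is determined by its counterclockwise side vectors. These can be any non-collinear finite set of non-zero lattice vectors with distinct arguments and sum zero.

\begin{lemma}\label{lem:marked}
Equivalence classes of pairs $(P,e)$, with $e$ a side of $P$, are in bijection with tuples $(\ell,m,h,d,c,c')$. Here $\ell,h\ge1$, $m\ge0$, and $0\le d<h$ are integers, and $c,c'$ are chains with
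\[
\bm v(c)=(d,h),\qquad \bm v(c')=(d+\ell-m,h).
\]
Under this bijection $\ell=\ell(e)$ and
\begin{equation}\label{eq:area}
a(P)=(\ell+m)h+a(c)+a(c').
\end{equation}
The polygon is $2$-symmetric if and only if $m=\ell$ and $c'=c$.
\end{lemma}

\begin{proof}
Move $e$ to the segment from $(0,0)$ to $(\ell,0)$, with $P$ above it. The side vectors are then $(\ell,0)$, a chain $c$, the vector $(-m,0)$ (absent if $m=0$), and the negative of a chain $c'$. The only constraint is that their sum vanishes. The remaining freedom is the group of horizontal shears, which changes $d$ by arbitrary multiples of $h$.

The chords of the two chains cut out a trapezoid of height $h$ with bases $\ell$ and $m$, which gives \eqref{eq:area}. The last assertion is clear from the list of side vectors.
\end{proof}

In particular, there are only finitely many classes of given area.

\begin{proof}[Proof of Theorem \ref{thm:main} \textnormal{(1)}]
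At $y=1$ we have $f=1$, and so $\Theta_k(1)=0$. Denote the operator $-y\frac\partial{\partial y}$ by a dot. By \eqref{eq:f},
\[
\dot f(T)=f(T)\sum_{r\ge1}\frac{y^r-x^r}{1-q^r}T^r.
\]
Moreover, for every $h\ge1$ we have
\[
M_hf\big(q^h\big)=\frac{(x)_h(y)_h}{(q)_{h-1}(q)_h}\cdot\frac{(xq^h)_\infty(yq^h)_\infty}{(q^h)_\infty(q^{h+1})_\infty}=\Phi.
\]
The group $\Aut(P)$ acts freely on the sides of $P$. Hence the product rule turns $\dot\Theta_k$ into a sum over classes of pairs $(P,e)$, each counted once, in which $w_{\ell(e)}$ is replaced by $\dot w_{\ell(e)}$. Lemma \ref{lem:marked} and Proposition \ref{prop:mass} give
\[
\dot\Theta_1=\sum_{h\ge1}hM_h^2\,\dot f\big(q^h\big)f\big(q^h\big),\qquad
\dot\Theta_2=\sum_{h\ge1}hM_h\,\dot f\big(q^h\big).
\]
In both cases we obtain
\[
\dot\Theta_k=\Phi^{\frac2k}\sum_{r\ge1}\frac{y^r-x^r}{1-q^r}\sum_{h\ge1}hq^{rh}=\Phi^{\frac2k}L.\qedhere
\]
\end{proof}

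\subsection{Quasimodular completions}

We rewrite \eqref{eq:f} as
\[
f(T)=\frac{1-yT}{1-T}\exp\Bigg(-\sum_{r\ge1}\frac{q^r(1-y^r)^2}{y^r(1-q^r)}\frac{T^r}r\Bigg).
\]
For $\ell\ge1$, this shows that
\begin{equation}\label{eq:wexp}
w_\ell=\delta-\frac{\ell q^\ell}{1-q^\ell}\delta^2+O\big(\delta^3\big).
\end{equation}
Let $G_{2j}:=-\frac{B_{2j}}{4j}+\sum_{n\ge1}\sigma_{2j-1}(n)q^n$ be the Eisenstein series of weight $2j$. Recall that $D:=q\frac d{dq}$ preserves quasimodularity and raises the weight by two.

\begin{proof}[Proof of Theorem \ref{thm:quasi}]
Put $y=e^{-\e}$, so that $\frac\partial{\partial\e}\Theta_1=\Phi^2L$. Taking the logarithm of the product $\Phi$ gives
\begin{equation}\label{eq:Phi}
\Phi^2=e^{-\e}\e^2\exp\Bigg(-4\sum_{j\ge1}G_{2j}\frac{\e^{2j}}{(2j)!}\Bigg).
\end{equation}
Expanding $(1-q^r)^{-3}$, we also find that
\begin{align}
L&=\sum_{r,h\ge1}\big(h\cosh(r\e)-h^2\sinh(r\e)\big)q^{rh}\notag\\
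&=G_2+\frac1{24}-\e\,DG_2+\sum_{j\ge1}\Big(DG_{2j}\frac{\e^{2j}}{(2j)!}-D^2G_{2j}\frac{\e^{2j+1}}{(2j+1)!}\Big).\label{eq:L}
\end{align}
The coefficients of $\e^i$ in \eqref{eq:Phi} and \eqref{eq:L} are sums of quasimodular forms of weights at most $i-2$ and $i+3$, respectively. Therefore the coefficient of $\e^i$ in $\Theta_1$ involves only weights at most $i$. Since $\e=-\log(1-\delta)$, the series $\widehat F_N$ is a rational linear combination of these coefficients for $i\le N$.
\end{proof}

\begin{example}
Let $G:=G_2+\frac1{24}$. By \eqref{eq:Phi} and \eqref{eq:L},
\[
\frac{\partial\Theta_1}{\partial\delta}=G\delta^2+(G-DG)\delta^3+\big(G-2G^2-DG\big)\delta^4+O\big(\delta^5\big).
\]
Together with $12G^2=\sum_{n\ge1}(5\sigma_3(n)+(1-6n)\sigma_1(n))q^n$, this gives the completions in Example \ref{ex:intro}. By Lemma \ref{lem:marked}, triangles with a marked side of length $\ell$ are counted by $q^\ell(1-q^\ell)^{-2}$. Thus \eqref{eq:wexp} yields
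\begin{equation}\label{eq:F4}
F_4=\widehat F_4+\sum_{\ell\ge1}\frac{\ell q^{2\ell}}{(1-q^\ell)^3}=\frac14\sum_{n\ge1}\big((n+1)\sigma_1(n)-2n\sigma_0(n)\big)q^n.
\end{equation}
The leading term $\frac14q^2$ comes from the unit square.
\end{example}

\section{Modularity of counting functions of symmetric polygons}\label{sec:sym}

Throughout this section $k\in\{3,4,6\}$, and all limits are $q$-adic.

\subsection{Reduction to a single chain}

Set $g_{0,0}:=1$ and
\[
g_{n,m}:=q^{-n(m-n)}(1+q^m)\frac{(q)_{m+n-1}}{(q)_{n-1}(q)_{m-n}}\qquad(m\ge n\ge1).
\]
Let $g_{n,m}:=0$ in all other cases, and define $\gamma_n:=\sum_{m\ge0}q^{m^2/\kappa}g_{n,m}$. In particular, $\gamma_0=1$.

\begin{lemma}\label{lem:newton}
We have
\[
\Theta_k=\sum_{n\ge0}\frac{(x)_n(y)_n}{(q)_{2n}}\gamma_n.
\]
\end{lemma}

\begin{proof}
The matrix $\rho_k$ is conjugate in $\SL_2(\R)$ to the rotation by $\frac{2\pi}k$, and it maps $(1,0)$ to $(0,1)$. Hence each of its non-zero orbits contains exactly one vector with argument in $(0,\frac\pi2]$. It follows that $k$-symmetric polygons up to translation correspond to non-empty chains $c\in\mathcal Q$. The empty chain accounts for the constant term of $\Theta_k$.

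Write $\bm v(c)=(d,h)$ and $m:=d+h$. Let $\bm p$ be the vector from the center of $P$ to the first vertex of $c$. Then $\rho_k\bm p-\bm p=(d,h)$, so $\bm p=(\frac m\kappa-d,-\frac m\kappa)$, and
\[
\frac{a(P)}k=a(c)+\det(\bm p,\bm v(c))=a(c)+\frac{m^2}\kappa-dh.
\]
Thus $\Theta_k$ arises from $\psi(T,T)$ by replacing $T^m$ with $q^{m^2/\kappa}$. By the $q$-binomial theorem,
\[
\frac{T^n}{(q^{-n}T)_n(qT)_n}=\frac{T^n(1-T)}{(q^{-n}T)_{2n+1}}=\frac{(q)_n}{(q)_{2n}}\sum_{m\ge0}g_{n,m}T^m.
\]
The claim now follows from Proposition \ref{prop:quadrant}. The sums may be interchanged because $\frac{m^2}\kappa-n(m-n)\ge\frac{m^2}{12}$.
\end{proof}

Similar Gaussian transforms of these rational functions occur in Park's surgery formulas \cite{Pa}. We need the following recurrences.

\begin{lemma}\label{lem:rec}
We have
\begin{align*}
\gamma_{n+1}&=q^{2n+1}\gamma_n&&(k=6,\ n\ge0),\\
\gamma_{n+1}&=q^{n+\frac12}\big(1+q^{n+\frac12}\big)\gamma_n&&(k=4,\ n\ge0),\\
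\gamma_{n+1}&=q^n\big(1+q^n+q^{n+1}\big)\gamma_n+q^n(1+q^n)\big(1-q^{2n-1}\big)\gamma_{n-1}&&(k=3,\ n\ge1).
\end{align*}
\end{lemma}

\begin{proof}
Fix $n$. Let $\Delta_m$ be the left-hand side minus the right-hand side, with each $\gamma_i$ replaced by $g_{i,m}$. Put
\[
J_m(i,j):=q^{-(n+1)(m-n-1)}\frac{(q)_{m+n-i}}{(q)_n(q)_{m-n-j}},
\]
interpreted as $0$ if $m<n+j$. We claim that, for $m\ge0$,
\begin{equation}\label{eq:cert}
\Delta_m=\begin{cases}
J_m(1,1)-q^{2m+1}J_{m+1}(1,1)&\text{if }k=6,\\
\big(1+q^{m-\frac12}\big)J_m(1,1)-q^{m+\frac12}\big(1+q^{m+\frac12}\big)J_{m+1}(1,1)&\text{if }k=4,\\
J_m(2,2)-q^{2m+3}J_{m+3}(2,2)&\text{if }k=3.
\end{cases}
\end{equation}
Granting this, the sum $\sum_{m\ge0}q^{m^2/\kappa}\Delta_m$ telescopes to zero, as required.

For $m=0$, both sides of \eqref{eq:cert} vanish unless $n$ takes its smallest value. In that case they equal $-q$, $-q^{1/2}-q$, and $-q+q^3$, respectively. Now let $m\ge1$, $\mu:=q^m$, and $K:=q^n$.

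For $k\in\{6,4\}$, both sides vanish if $m<n$. Otherwise we divide by $J_m(1,0)$, which turns $g_{n+1,m}$, $g_{n,m}$, $J_m(1,1)$, and $J_{m+1}(1,1)$ into
\[
(1+\mu)(1-\mu K)\Big(1-\frac\mu K\Big),\qquad\frac{\mu(1+\mu)(1-K)}{qK^2},\qquad1-\frac\mu K,\qquad\frac{1-\mu K}{qK}.
\]
Both sides then become $1+\mu^3+\beta(\mu+\mu^2)$, where $\beta=-K^{-1}$ for $k=6$ and $\beta=q^{-1/2}-(1+q^{-1/2})K^{-1}$ for $k=4$.

For $k=3$, both sides vanish if $m<n-1$. Otherwise we divide by $J_m(2,-1)$. The left-hand side becomes $1+\mu$ times
\begin{multline*}
\Big(1-\frac{\mu K}q\Big)\Big(1-\frac{q\mu}K\Big)\bigg((1-\mu K)\Big(1-\frac\mu K\Big)-\frac{\mu(1-K)(1+K+qK)}{qK}\bigg)\\
-\frac{\mu^2}{K^3}\big(1-K^2\big)\Big(1-\frac{K^2}q\Big)\Big(1-\frac Kq\Big).
\end{multline*}
The right-hand side becomes $(\frac\mu{qK})_3-\frac{\mu^2}{K^3}(\frac{\mu K}q)_3$. With $\alpha:=q+1+q^{-1}$, both expand to
\[
1+\mu^5-\frac\alpha K\big(\mu+\mu^4\big)+\Big(\frac\alpha{K^2}-\frac1{K^3}\Big)\big(\mu^2+\mu^3\big).\qedhere
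\]
\end{proof}

\subsection{Theta decomposition}

\begin{proof}[Proof of Theorem \ref{thm:main} \textnormal{(2)}]
Let $b_{n,j}:=\frac1{(q)_{n+j}(q)_{n-j}}$ for $n\ge|j|$, and $b_{n,j}:=0$ otherwise. The finite Jacobi triple product identity states that $(x)_n(y)_n=(q)_{2n}\sum_j(-y)^jq^{j(j-1)/2}b_{n,j}$. Hence Lemma \ref{lem:newton} gives
\begin{equation}\label{eq:laurent}
\Theta_k=\sum_{j\in\Z}(-y)^jq^{\frac{j(j-1)}2}\theta_j,\qquad\theta_j=\theta_{-j}:=\sum_{n\ge0}b_{n,j}\gamma_n.
\end{equation}

By Lemma \ref{lem:rec}, we have $\gamma_n=q^{n^2}$ for $k=6$ and $\gamma_n=q^{n^2/2}(-q^{1/2})_n$ for $k=4$. For $j\ge0$, write $n=j+i$ and apply \cite[(II.5)]{GR}, namely
\[
\sum_{i\ge0}\frac{(\alpha)_i\,q^{\frac{i(i-1)}2}}{(q)_i(\beta)_i}\Big(-\frac\beta\alpha\Big)^i=\frac{(\beta/\alpha)_\infty}{(\beta)_\infty}.
\]
Taking $\beta=q^{2j+1}$, and $\alpha\to\infty$ or $\alpha=-q^{j+1/2}$, we obtain
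\begin{equation}\label{eq:theta64}
\theta_j=\frac{q^{j^2}}{(q)_\infty}\quad(k=6),\qquad\theta_j=\frac{\big(-q^{\frac12}\big)_\infty}{(q)_\infty}q^{\frac{j^2}2}\quad(k=4).
\end{equation}
The formulas for $\Theta_6$ and $\Theta_4$ follow from \eqref{eq:laurent} and the Jacobi triple product identity. (The resulting evaluations of the series in Lemma \ref{lem:newton} are identities of Ramanujan \cite[Chapter 5]{AB} and Andrews \cite{An}.)

Now let $k=3$. For $j\ge1$ and $n\ge0$, we have
\begin{multline*}
b_{n,j+1}-q^jb_{n,j-1}=\big(1-q^j\big)\Big(b_{n-1,j}-q^n\big(1+q^n+q^{n+1}\big)b_{n,j}\\
-q^{n+1}\big(1+q^{n+1}\big)\big(1-q^{2n+1}\big)b_{n+1,j}\Big).
\end{multline*}
Indeed, with $t:=q^j+q^{-j}$ one has $b_{n-1,j}=(1-q^nt+q^{2n})b_{n,j}$, and both sides equal
\[
\big(1-q^j\big)\big(1-q^n(1+q)(t+1)+q^{2n+1}(t^2+t-1)\big)b_{n+1,j}.
\]
We multiply by $\gamma_n$ and sum over $n$. On the right only the $b_{n,j}$ with $n\ge1$ occur, and their coefficients vanish by Lemma \ref{lem:rec}. Hence $\theta_{j+1}=q^j\theta_{j-1}$. In other words, $q^{-j^2/4}\theta_j$ depends only on the parity of $j$.

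To find its value, note that for $n\ge1$
\[
q^{-\frac{n^2}4}\gamma_n=\sum_{m\ge n}q^{\frac13\left(m-\frac{3n}2\right)^2}(1+q^m)\frac{(q)_{m+n-1}}{(q)_{n-1}(q)_{m-n}}.
\]
If $j\to\infty$ with fixed parity, then only the term $n=j$ in \eqref{eq:laurent} contributes to the limit of $q^{-j^2/4}\theta_j$. We conclude that, for all $j$,
\begin{equation}\label{eq:theta3}
\theta_j=\frac{q^{\frac{j^2}4}}{(q)_\infty^2}\sum_{\lambda\in\frac j2+\Z}q^{\frac{\lambda^2}3}.
\end{equation}
Each pair $(j,\lambda)$ can be written uniquely as $j=j_1+j_2$ and $\lambda=\nu+\frac32(j_1-j_2)$, with $j_1,j_2\in\Z$ and $\nu\in\{-1,0,1\}$. Then
\[
\frac{j(j-1)}2+\frac{j^2}4+\frac{\lambda^2}3=\frac{\nu^2}3+\frac{3j_1^2-j_1}2+\nu j_1+\frac{3j_2^2-j_2}2-\nu j_2.
\]
Thus $\Theta_3(y)=\sum_{\nu=-1}^1q^{\nu^2/3}\Theta_6(q^\nu y)\Theta_6(q^{-\nu}y)$, as claimed.

Finally, let $\eta(\tau):=q^{1/24}(q)_\infty$. By \eqref{eq:laurent}, \eqref{eq:theta64}, and \eqref{eq:theta3},
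\[
y^{-\frac1k}\Theta_k=\sum_{j\in\Z}(-1)^j\chi_j(\tau)\,q^{\frac k4\left(j-\frac1k\right)^2}y^{j-\frac1k},
\]
where $\chi_j(\tau)$ equals
\[
\frac1{\eta(\tau)},\qquad\frac{\eta(\tau)}{\eta(\frac\tau2)\eta(2\tau)},\qquad\frac1{\eta(\tau)^2}\sum_{\lambda\in\frac j2+\Z}q^{\frac{\lambda^2}3}
\]
for $k=6,4,3$, respectively. These functions have weight $-\frac12$ and depend at most on the parity of $j$. They multiply unary Jacobi theta functions of weight $\frac12$ and index $\frac1k$, which proves the last assertion.
\end{proof}

\section{Asymptotics for the number of lattice polygons}\label{sec:asymp}

Fix $N\ge5$ and let $r:=N-1$. We describe a real $N$-gon with a marked vertex by its counterclockwise vertices $(0,0),(s_1,t_1),\dots,(s_r,t_r)$. The strictly convex $N$-gons form an open semialgebraic cone $\mathcal C$ of pairs $(\bm s,\bm t)\in\R^r\times\R^r$. Twice the area is
\[
\omega(\bm s,\bm t):=\sum_{i=1}^{r-1}(s_it_{i+1}-s_{i+1}t_i).
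\]
This alternating form has rank $2g\ge4$. It is unimodular on $\Z^r$ modulo its kernel, because its Pfaffian on the first $2g$ coordinates is $1$.

Call a pair \emph{reduced} if $|\bm t|\le|\bm s|$ and $2|\langle\bm s,\bm t\rangle|\le|\bm t|^2$. Choosing the lexicographically largest reduced pair in each $\SL_2(\Z)$-orbit gives a fundamental domain $\mathcal D\subseteq\mathcal C$. It is a semialgebraic cone, since only finitely many matrices relate reduced pairs. By convexity, $|s_it_j-s_jt_i|\le\omega(\bm s,\bm t)$ for all $i,j$. Therefore
\begin{equation}\label{eq:size}
|\bm t|^2\le|\bm s||\bm t|\ll|\bm s\wedge\bm t|\ll\omega(\bm s,\bm t)\qquad\text{on }\mathcal D.
\end{equation}
For $\mathcal S\subseteq\mathcal D$, we set $I(\mathcal S):=\int_{\mathcal S}e^{-\omega(\bm s,\bm t)}d\bm s\,d\bm t$.

\subsection{Volumes of moduli spaces of convex polygons}

Integrals like the following occur in geometric probability; see \cite{BT} for random convex chains. The number $2v_5$ appears in \cite{BSV} in the count of empty quadrilaterals in a random point set.

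\begin{lemma}\label{lem:volume}
We have $I(\mathcal D)=\zeta(2)v_N$.
\end{lemma}

\begin{proof}
Outside a null set, each element of $\mathcal C$ is uniquely of the form $AP_0$, where $A\in\SL_2(\R)$ and $P_0$ has first side $(1,0)$ and a unique highest vertex $(0,h)$. Lebesgue measure becomes $h\,dA\,dh$ times Lebesgue measure on the other $N-3$ vertices of $P_0$. Here $dA$ is the Haar measure given by Lebesgue measure on the first column and on the horizontal shears. By Minkowski's formula, $\SL_2(\Z)$ has covolume $\zeta(2)$ for this measure.

The polygon $P_0$ consists of a triangle of area $\frac h2$ and two independent caps, each bounded by a convex path which is monotone in height. Suppose that a cap has $i$ intermediate vertices. An area-preserving affine map turns its boundary into the graph of
\[
u\mapsto\sum_{j=1}^i\beta_j\,\mathcal G(u,u_j)\quad(0\le u\le1),\qquad\mathcal G(u,u'):=\min(u,u')-uu',
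\]
where $0<u_1<\dots<u_i<1$ and $\beta_j>0$. Twice its area is $\sum_j\beta_ju_j(1-u_j)$. The Jacobian from the $\beta_j$ to the values at the $u_j$ is $\det(\mathcal G(u_j,u_l))=u_1(u_2-u_1)\cdots(1-u_i)$. Integrating over $h$ and the $\beta_j$, we obtain
\[
I(\mathcal D)=\zeta(2)\sum_{i+j=N-3}c_i(1)c_j(1),\qquad\text{where}\quad c_0(u):=u,\quad c_{i+1}(u):=\int_0^u\frac{(u-u')c_i(u')}{u'(1-u')}du'.
\]

Each $c_i$ is a power series with non-negative coefficients. Write $\sum_ic_i(u)T^i=\sum_{m\ge1}p_m(T)u^m$, so that $p_1=1$. The relation $u(1-u)c_{i+1}''=c_i$ gives $m(m+1)p_{m+1}=T(p_1+\dots+p_m)$. By monotone convergence,
\[
\sum_{i\ge0}c_i(1)T^i=\prod_{m\ge1}\Big(1+\frac T{m(m+1)}\Big)=\frac1{\Gamma(1+\alpha)\Gamma(2-\alpha)}=\frac{\sin(\pi\alpha)}{\pi T},
\]
where $\alpha:=\frac12(1-\sqrt{1-4T})$. Squaring gives the claim.
\end{proof}

\subsection{Lattice points of given area}

\begin{proposition}\label{prop:count}
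Let $\mathcal S\subseteq\mathcal D$ be a semialgebraic cone. The number of $(\bm s,\bm t)\in\mathcal S\cap\Z^{2r}$ with $\omega(\bm s,\bm t)=n$ is
\[
\frac{I(\mathcal S)}{(r-1)!}\frac{\sigma_{1-2g}(n)}{\zeta(2g)}n^{r-1}+o\big(n^{r-1}\big).
\]
\end{proposition}

\begin{proof}
Write $\omega(\bm s,\bm t)=\langle\bm s,\bm t^*\rangle$; only vectors $\bm t$ with $\bm t^*\ne\bm0$ are considered. Let
\[
R_n(\bm t):=\{\bm s:(\bm s,\bm t)\in\mathcal S,\ \omega(\bm s,\bm t)=n\},\qquad V_n(\bm t):=\frac{\vol_{r-1}(R_n(\bm t))}{|\bm t^*|}.
\]
Suppose that $R_n(\bm t)$ is non-empty. By \eqref{eq:size}, we have $|\bm t|\ll\sqrt n$, and $|\bm s|\ll Y:=n/|\bm t|$ on $R_n(\bm t)$. In particular, $|\bm t^*|\gg|\bm t|$. Moreover, $R_n(\bm t)$ has width at most $|\bm t|$ in the direction $\bm t$, which is orthogonal to $\bm t^*$. Hence
\begin{equation}\label{eq:Vbound}
V_n(\bm t)\ll Y^{r-2}.
\end{equation}

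We first count $\bm s$ for fixed $\bm t\in\Z^r$. Let $c(\bm t)$ be the greatest common divisor of the coordinates of $\bm t^*$. The equation $\omega(\bm s,\bm t)=n$ has integral solutions if and only if $c(\bm t)\mid n$. They then form a coset of a lattice of rank $r-1$ and covolume $|\bm t^*|/c(\bm t)$. By Minkowski's second theorem, its successive minima satisfy $1\le\mu_1\le\mu_2\ll|\bm t|\ll Y$.

We apply \cite[Theorem 1.3]{BW}. For members of a fixed semialgebraic family in $\R^{r-1}$ of diameter $O(Y)$, it shows that the number of lattice points is the volume divided by the covolume, up to an error
\[
\ll\sum_{j=0}^{r-2}\frac{Y^j}{\mu_1\cdots\mu_j}\ll\frac{Y^{r-2}}{\mu_2}.
\]
The last estimate uses $r\ge4$. The isometry of the hyperplane with $\R^{r-1}$ is treated as a parameter of the family, so the implied constant depends only on $\mathcal S$.

The kernel of $\omega$ has dimension at most one. Thus if $\mu_2\le B$, then $\omega(\bm v,\bm t)=0$ for some integral $\bm v$ outside the kernel with $|\bm v|\le B$. This holds for $O(B^rX^{r-1})$ vectors with $|\bm t|\le X$. Taking $B=X^{1/N}$ gives $\sum_{|\bm t|\le X}\mu_2^{-1}\ll X^{r-1/N}$. Summing dyadically, we see that the required number is
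\begin{equation}\label{eq:mainterm}
\sum_{c(\bm t)\mid n}c(\bm t)V_n(\bm t)+O\Big(n^{r-1-\frac1{2N}}\Big).
\end{equation}

By M\"obius inversion, the sum in \eqref{eq:mainterm} equals
\[
\sum_{m\ge1}\beta_n(m)\sum_{m\mid c(\bm t)}V_n(\bm t),\qquad\beta_n(m):=\sum_{d\mid\gcd(m,n)}d\,\mu\Big(\frac md\Big).
\]
By unimodularity, the condition $m\mid c(\bm t)$ defines a sublattice of index $m^{2g}$. It contains $O(X^rm^{-2g})$ vectors with $|\bm t|\le X$ and $\bm t^*\ne\bm0$. By \eqref{eq:Vbound}, the vectors with $|\bm t|\le\e\sqrt n$ therefore contribute $O(\e^2m^{-2g}n^{r-1})$ to the inner sum. The whole inner sum is $O(m^{-2g}n^{r-1})$, uniformly in $m$.

Next, $V_n(\bm t)=n^{\frac r2-1}V_1(\bm t/\sqrt n)$. The function $V_1$ has bounded support and is bounded away from the origin. It is continuous almost everywhere, by Fubini's theorem and dominated convergence, since the boundary of a semialgebraic subset of $\{\omega=1\}$ is a null set. Thus the inner sum is a Riemann sum, and for fixed $m$
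\[
n^{1-r}\sum_{m\mid c(\bm t)}V_n(\bm t)\longrightarrow m^{-2g}\int_{\R^r}V_1(\bm t)\,d\bm t=m^{-2g}\frac{I(\mathcal S)}{(r-1)!}.
\]
The last equality follows from $I(\mathcal S)=\int_0^\infty e^{-u}\int V_u(\bm t)\,d\bm t\,du$.

Finally, $|\beta_n(m)|\le\sigma_1(m)$ and $2g\ge4$, so the sum over $m$ converges uniformly in $n$. The claim follows from $\sum_m\beta_n(m)m^{-2g}=\sigma_{1-2g}(n)/\zeta(2g)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asymp}]
(1) For $\mathcal S=\mathcal D$, the number in Proposition \ref{prop:count} is $N$ times the coefficient of $q^n$ in $F_N$. By Lemma \ref{lem:volume}, this coefficient has the stated asymptotic behavior.

It remains to discard polygons with non-trivial automorphisms. For such a polygon, the plane spanned by $\bm s$ and $\bm t$ in $\R^r\cong\R^N/\R(1,\dots,1)$ is stable under a non-trivial cyclic shift. No such shift acts as a scalar, so these pairs lie in a proper algebraic subcone. By Proposition \ref{prop:count}, they contribute $o(n^{N-2})$.

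(2) At $q=e^{-u}$, a quasimodular form agrees with a Laurent polynomial in $u$ up to an exponentially small error as $u\to0^+$. On the other hand, $\sum_nn\sigma_0(n)e^{-nu}\sim u^{-2}\log\frac1u$. By \eqref{eq:F4}, this settles the case $N=4$.

Let $N\ge5$, and suppose that $F_N=\sum_na_nq^n$ is a sum of quasimodular forms on $\Gamma_1(M)$. Then it is a linear combination of derivatives of modular forms and of $G_2$. For a prime $p\nmid M$, Hecke theory shows that $(a_{p^j})_{j\ge0}$ satisfies a linear recurrence. Hence the rational sequence $p^{-j(N-2)}a_{p^j}$ has its generating function in $\Q(T)$, and so its limit is rational.

By the proof of (1), this limit is a non-zero rational multiple of $\pi^{2-2g}v_N$. With $\alpha$ as in the proof of Lemma \ref{lem:volume}, the number $v_N$ is the coefficient of $T^{N-1}$ in
\[
\frac{\sin^2(\pi\alpha)}{\pi^2}=\alpha^2-\frac{\pi^2}3\alpha^4+\cdots,\qquad\alpha=T+T^2+2T^3+\cdots.
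\]
It is thus a rational polynomial in $\pi^2$ with at least two non-zero terms. This contradicts the transcendence of $\pi$.
\end{proof}

\end{document}
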